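\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\size}{size}
\newcommand{\R}{\mathbb{R}}

\title{Worst-Case Dynamic Geometric Independent Set via Local Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardinal, Iacono and Koumoutsos showed that a constant-factor approximate maximum independent set of fat objects in fixed dimension can be maintained deterministically, with sublinear worst-case update time and $O(1)$ changes per update. We give a simpler proof of their theorem, with all of its approximation ratios and update times.

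The original algorithm migrates from each computed solution to the next, on a schedule of deadlines. Ours needs neither the migration nor the schedule. It repeats one loop at constant speed: compute a greedy solution, cut the old and the new solution into groups of constant size, and keep the better side of each group. A single inequality shows that the loop keeps up with the input.
\end{abstract}

\section{Introduction}

A dynamic approximation algorithm can often afford to recompute its solution only once in a while. This gives good amortized bounds, but an occasional update is slow and replaces the whole solution. For geometric independent set, Cardinal, Iacono and Koumoutsos~\cite{CIK} showed how to avoid both drawbacks. In this paper we show that much of their machinery is not needed.

\paragraph{(Static) Geometric Independent Set.}
Given a set of geometric objects, we seek a largest subset of pairwise disjoint ones. The problem is NP-hard already for unit squares~\cite{FPT}. For fat objects, choosing greedily from small to large gives a constant-factor approximation~\cite{EKNS,MBHRR}, and approximation schemes follow from separators~\cite{Chan} or local search~\cite{CH}.

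\paragraph{Dynamic Geometric Independent Set.}
Here objects are inserted and deleted, and a large independent set must be kept explicitly. We measure the worst-case time of an update and the number of changes that it makes to the solution.

\paragraph{Previous Work.}
Henzinger, Neumann and Wiese~\cite{HNW} treated intervals and hypercubes in a bounded universe, and Bhore et al.~\cite{BCIK} removed that assumption, with amortized bounds for hypercubes. Cardinal et al.~\cite{CIK} then proved Theorem~\ref{t:main} below. Later papers obtained much smaller \emph{amortized} update times for an $O(1)$-approximation: polylogarithmic for disks~\cite{BNTW,BCb}, and $O(n^{\eta})$ for any fixed $\eta>0$ for fat objects~\cite{BCa}. These results do not imply Theorem~\ref{t:main}, and~\cite{BNTW} relies on the machinery of~\cite{CIK} to limit the number of changes. We know of no other proof of the theorem.

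\subsection{Our results}

Throughout, $d$, $k$, $\epsilon$ and the fatness parameter are constants, $n$ is the current number of objects, and $\tilde O$ hides polylogarithmic factors.

\begin{theorem}\label{t:main}
For fat objects of constant description complexity in $\R^d$, an $O(1)$-approximate maximum independent set can be maintained deterministically, with sublinear worst-case update time and $O(1)$ changes per update. For every $\epsilon>0$, the following ratios and times are achieved.
\begin{itemize}
\item Axis-aligned squares: ratio $4+\epsilon$, time $O(n^{3/4})$.
\item Disks: ratio $5+\epsilon$, time $\tilde O(n^{3/4})$.
\item Axis-aligned hypercubes: ratio $2^d+\epsilon$, time $O(n^{1-\frac1{2d}})$.
\item Fat unions of $k$ axis-aligned boxes: ratio $O(1)$, time $O(n^{1-\frac1{2dk}})$.
\item Fat simplices: ratio $O(1)$, time $\tilde O(n^{1-\frac1{d(d+1)}})$.
\item Fat unions of $k$ simplices: ratio $O(1)$, time $\tilde O(n^{1-\frac1{d(d+1)k}})$.
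\item Balls: ratio $O(1)$, time $\tilde O(n^{1-\frac1{d+2}})$.
\end{itemize}
\end{theorem}

The proof in~\cite{CIK} uses a \emph{MIX algorithm}, which turns one independent set into another, object by object, in an order that keeps all intermediate sets large. It runs inside a pipeline of rounds whose lengths are computed from earlier solutions. The analysis controls the drift of the optimum by induction over the rounds, and then checks that each stage meets its deadline. We make three simplifications.
\begin{enumerate}
\item \emph{No MIX algorithm.} We do not need to reach the new solution, only to do about as well. Constant-size swaps that each enlarge the solution achieve this, in any order.
\item \emph{No schedule.} Each pass of our loop takes as long as it takes. There are no round lengths to choose and no deadlines to check. The same argument covers small optima, so the additive $o(\OPT)$ loss in the deamortization theorem of~\cite{CIK} disappears.
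\item \emph{No dynamic range searching.} A static tree and a short list of recent updates suffice.
\end{enumerate}
We use no lemma of~\cite{CIK}. The only data structures that we quote are persistent search trees and static kd-trees and partition trees.

For simplices we add one argument. In~\cite{CIK}, intersection of simplices is treated as a combination of halfspace conditions on their vertex coordinates. However, the side of a facet on which a point lies is not a linear condition on the vertices of that facet. Lemma~\ref{l:simplex} avoids this step, and gives a smaller exponent unless $d=2$ and $k=1$.

\paragraph{Origin of the ideas.}
Running the greedy algorithm by marking nodes of a range searching tree is taken from~\cite{CIK}, as is the use of separators for this problem. Our separator is a variant of those in~\cite{SW,CIK}. Cutting recursively into small pieces goes back to~\cite{LT,Fre}; see~\cite{HQ} for geometric objects. Such pieces underlie the analysis of local search~\cite{CH,HQ}, and de Berg, Sadhukhan and Spieksma~\cite{BSS} used local search to get $O(1)$ changes per insertion when running time is free. Lazy recomputation and gradual replacement are known from dynamic matching~\cite{GP,SS}, and background rebuilding from~\cite{Ov}. Lemma~\ref{l:simplex} is related to the use of disjointness queries against a single obstacle in~\cite{BNTW}.

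\subsection{Notation and preliminaries}

\paragraph{Notation.}
An \emph{object} is a compact connected subset of $\R^d$ with more than one point. The current set of objects is $S$, initially empty, and $\OPT$ is the size of a maximum independent set of $S$. An update changes $\OPT$ by at most one. An independent set is \emph{$\alpha$-approximate} if it has at least $\OPT/\alpha$ objects. The maintained solution is $I$.

Boxes and cubes are closed and axis-aligned. Distances are in $\ell_\infty$, except when we discuss disks and balls. We write $Q(x)$ for a smallest cube containing $x$, and $\size(x)$ for its side length.

\paragraph{Fat objects.}
As in~\cite{Chan,CIK}, a collection is \emph{$f$-fat} if for each cube, of side $r$ say, some $f$ points pierce all objects of size at least $r$ that meet the cube. Cubes and balls are fat. Covering a large cube by small ones gives the only consequence that we need.

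\begin{fact}\label{f:pack}
For every integer $\lambda\ge1$, a cube of side $\lambda r$ meets at most $f\lambda^d$ pairwise disjoint objects of size at least $r$.
\end{fact}

\paragraph{Comment on the model.}
We work on a real RAM. In constant time we can compute $Q(x)$ and a point of $x$, and test whether $x$ meets a given box. The sets $S$ and $I$ are stored in persistent balanced search trees~\cite{DSST}. Thus an operation takes $O(\log n)$ worst-case time, and we can \emph{freeze} the current version by keeping a pointer to it. In time bounds, read $n+2$ for $n$.

\section{Overview}

The proof has two ingredients.
\begin{description}
\item[Snapshot structure:] It records the state of $S$ instantly. From this record, an approximate solution can later be computed in output-sensitive time.
\item[Grouping lemma:] After a small fraction of their objects is discarded, two independent sets fall apart into groups of constant size that do not interact.
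\end{description}
Section~\ref{s:deam} combines them into a dynamic algorithm. Section~\ref{s:group} proves the grouping lemma. Section~\ref{s:snap} builds a snapshot structure for each class in Theorem~\ref{t:main}.

\section{Deamortization}\label{s:deam}

We first state the two ingredients precisely. The function $\tau$ below is nondecreasing, with $\tau(n)\ge\log^2n$ and $\tau(2n)=O(\tau(n))$.

\begin{definition}
An \emph{$(\alpha,\tau)$-snapshot structure} processes each update in $O(\tau(n))$ worst-case time, and provides a \emph{snapshot} on request in $O(1)$ time. From a snapshot one can compute, regardless of later updates, an $\alpha$-approximate independent set $B$ in time $O((|B|+1)\tau(n))$. Here $B$ and $n$ refer to the set $S$ at the time of the snapshot. Only one snapshot is in use at a time.
\end{definition}

We write $A\sqcup B$ for the union in which an object of $A\cap B$ appears twice.

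\begin{lemma}[Grouping lemma]\label{l:group}
For every $\delta>0$ there is a constant $K$ with the following property. Let $A$ and $B$ be independent sets in an $f$-fat collection, and let $m=|A|+|B|$. In $O(m\log^2m)$ time we can discard at most $\delta m$ objects of $A\sqcup B$ and split the rest into groups of at most $K$ objects, so that objects in different groups are disjoint.
\end{lemma}

\begin{theorem}\label{t:deam}
Suppose that a class of fat objects has an $(\alpha,\tau)$-snapshot structure. Then, for every $\epsilon>0$, an $(\alpha+\epsilon)$-approximate independent set can be maintained with $O(\tau(n))$ worst-case update time and $O(1)$ changes per update.
\end{theorem}

\paragraph{High-level description.}
A background loop keeps comparing $I$ with a fresh solution, and adopts the fresh one wherever it is locally better. One pass takes $O(\OPT+1)$ steps. If each update pays for a large constant number of steps, then only a small fraction of $\OPT$ updates can arrive during a pass.

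\begin{proof}[Proof of Theorem~\ref{t:deam}]
Fix $0<\delta<1/(7\alpha)$ so small that $(1+\delta)/(1/\alpha-7\delta)\le\alpha+\epsilon$. A \emph{pass} consists of the following lines.
\begin{enumerate}
\item Take a snapshot, and freeze $A=I$.
\item Compute $B$ from the snapshot.
\item Apply Lemma~\ref{l:group} to $A$ and $B$.
\item Remove the discarded objects of $A$ from $I$.
\item For each group with more objects from $B$ than from $A$, \emph{swap}: remove its $A$-objects from $I$, and then insert those of its $B$-objects that are still in $S$.
\end{enumerate}
As soon as a pass ends, line~1 of the next one is executed. We regard one pass as completed on the empty set before the first update.

Consider a pass that starts with $n_0$ objects and optimum $\mu$, so that $|A|,|B|\le\mu\le n_0$. Lines 1--3 take $O((\mu+1)\tau(n_0))$ time, and we slice them into \emph{steps} of $\tau(n_0)$ instructions. Each removal in line~4 and each group in line~5 is one further step. So the pass has at most $C(\mu+1)$ steps, for some constant $C$. Put $c=\lceil C(1+4/\delta)\rceil$.

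To process an update, we apply it to $S$ and to the snapshot structure. If it deletes an object of $I$, we remove that object from $I$. Then we run the next $c$ steps of the loop.

\paragraph{Correctness.}
The following claim applies to each pass in turn.

\begin{claim}\label{c:pass}
Suppose that a pass started with optimum $\mu$, and that $t$ updates have arrived since. Between its steps and at its end, $I$ is an independent subset of $S$ and $|I|\ge|A|-2\delta\mu-t$. At its end, also $|I|\ge|B|-2\delta\mu-t$.
\end{claim}

Indeed, let $J$ be what $I$ would be if no update had arrived after line~1. At most $2\delta\mu$ objects are discarded, so line~4 removes at most that many from $J$. From then on, $J$ consists of the $A$-side or the $B$-side of each group, and is therefore independent. Every swap enlarges $J$. At the end, $J$ has the larger side of every group, so $|J|\ge|B|-2\delta\mu$. The true $I$ is a subset of $J\cap S$, and it lacks only those objects of $J$ that were deleted after line~1. There are at most $t$ of them, which proves the claim.

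\paragraph{Approximation ratio.}
After any update, consider the last completed pass. Let $\mu$ be the optimum at its start, and let $t$ updates have arrived since that start. These updates ran $ct$ steps. All of them belong to this pass or to the current one, which started with optimum at most $\mu+t$. Hence
\[
ct\le C(\mu+1)+C(\mu+t+1).
\]
By the choice of $c$, this gives $t\le\delta(\mu+1)/2$. So $t\le\delta\mu$: this is clear if $\mu\ge1$, and if $\mu=0$ then the integer $t$ is zero.

Now apply the second bound of Claim~\ref{c:pass} to the completed pass, and the first bound to the current one. We get
\[
|I|\ \ge\ \mu/\alpha-2\delta\mu-2\delta(\mu+t)-t\ \ge\ (1/\alpha-7\delta)\mu .
\]
Since $\OPT\le\mu+t\le(1+\delta)\mu$, the set $I$ is $(\alpha+\epsilon)$-approximate.

\paragraph{Running time and number of changes.}
An update changes at most $cK+1$ objects of $I$. A step takes $O(\tau(n_0)+\log n)$ time, where $n_0$ is the number of objects at the start of its pass. That pass has at most $C(n_0+1)$ steps and $c\ge5C$, so at most $1+(n_0+1)/5$ updates have arrived since it started. Thus $n_0=O(n+1)$, and an update takes $O(\tau(n))$ time.
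\end{proof}

\section{A grouping algorithm for fat objects}\label{s:group}

Lemma~\ref{l:group} follows by repeating a separator. Any polynomial saving in the size of the separator will do, and balance is needed only for $A\sqcup B$ as a whole.

\begin{lemma}\label{l:sep}
Let $X\subseteq A\sqcup B$ consist of $s\ge4$ objects. In $O(s\log s)$ time we can partition $X$ into $X_{\rm in}$, $X_{\rm out}$ and $Z$, so that no object of $X_{\rm in}$ meets an object of $X_{\rm out}$, and
\[
|X_{\rm in}|,\,|X_{\rm out}|\le\Big(1-\frac1{4d}\Big)s,\qquad |Z|=O\big(s^{1-\frac1{d+1}}\big).
\]
\end{lemma}

\begin{proof}
Choose a point in each object, and let $q=\lceil s/(4d)\rceil$. In each coordinate, take the interval from the $q$th smallest to the $q$th largest value. The product of these intervals is a box that misses at most $2d(q-1)<s/2$ of the points. No point of $\R^d$ lies in three objects of $X$, so the longest side of this box has length $\ell>0$. Halve the box across that side, and let $R$ be a closed half with at least $s/4$ of the points. At least $q$ points lie on or beyond the far face of the other half, at distance at least $\ell/2$ from $R$.

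Put $L=\lceil s^{1/(d+1)}\rceil$ and $w=\ell/(3L)$. For $0\le j\le L$, let $N_j$ be the set of objects at distance at most $jw$ from $R$. These sets are nested, so $|N_{j+1}\setminus N_j|\le s/L$ for some $j<L$. Define
\[
X_{\rm in}=\{x\in N_j:\size(x)\le w\},\qquad X_{\rm out}=X\setminus N_{j+1},
\]
and let $Z$ be the rest.

The objects of $X_{\rm in}$ lie entirely within distance $(j+1)w\le\ell/3$ of $R$. So they miss the objects of $X_{\rm out}$, and they miss the $q$ far points, whence $|X_{\rm in}|\le s-q$. The objects of $X_{\rm out}$ miss $R$, whence $|X_{\rm out}|\le3s/4$.

An object of $Z$ either belongs to $N_{j+1}\setminus N_j$, or has size more than $w$ and belongs to $N_j$. All objects of the second kind meet one cube of side $5\ell/3=5Lw$. Applying Fact~\ref{f:pack} to $A$ and to $B$ gives $|Z|\le s/L+2f(5L)^d=O(s^{d/(d+1)})$.

Sorting yields $R$. For each object, a binary search yields the first $N_j$ that contains it.
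\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:group}]
Start with the single group $A\sqcup B$. While some group has more than $K\ge4$ objects, apply Lemma~\ref{l:sep} to it, discard $Z$, and replace the group by $X_{\rm in}$ and $X_{\rm out}$, omitting empty groups. The recursion has depth $O(\log m)$, so it takes $O(m\log^2m)$ time.

When a group of $s$ objects is cut, we pay for $Z$ by charging $O(s^{-1/(d+1)})$ to each of the $s$ objects. The groups in which a fixed object is charged shrink geometrically, and all have more than $K$ objects. Its charges therefore sum to $O(K^{-1/(d+1)})$, which is at most $\delta$ for large $K$.
\end{proof}

\section{Snapshot structures for fat objects}\label{s:snap}

\paragraph{Warm-up: Intervals.}
If $d=1$, all objects are intervals. Store them by left endpoint in a persistent balanced search tree, where each node records the interval in its subtree that ends first. A snapshot is a frozen version. The classical optimal algorithm repeatedly selects, among the intervals to the right of the last selected one, the interval that ends first. Each selection takes $O(\log n)$ time, so this is a $(1,\log^2n)$-snapshot structure. From now on $d\ge2$.

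\paragraph{The greedy algorithm.}
We represent each object by $O(1)$ \emph{records}, which are points of $\R^D$ for a constant $D\ge3$. Each object $x$ also has a \emph{kill region} in $\R^D$, which contains all records of all objects that meet $x$, including $x$ itself. Both are computed in constant time.

Initially all records are alive. While some record is alive, the greedy algorithm selects a smallest object with a live record, and kills all records in its kill region. The selected objects form an independent set $B$. We call the representation \emph{exact} if the kill region of $x$ contains no records of objects disjoint from $x$.

\begin{lemma}[see \cite{EKNS,MBHRR}]\label{l:greedy}
For an exact representation, $B$ is $f$-approximate. It is $2^d$-approximate for cubes and $5$-approximate for disks.
\end{lemma}

\begin{proof}
Every object of an optimal solution meets a selected object that is no larger. So it suffices to bound the number of pairwise disjoint objects that meet an object $x$ and are at least as large. Fact~\ref{f:pack}, applied to $Q(x)$, gives the bound $f$. For cubes, each of them contains a corner of $x$.

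For disks, suppose there are six, and let $o$ be the center of $x$. Either one of the six centers is $o$, or two of them form an angle of at most $60^\circ$ at $o$. In both cases there are two disks $y,z$ with centers $u,v$ such that $|uv|\le|ou|$. In terms of the radii, $|uv|\le r_x+r_y\le r_z+r_y$, so $y$ and $z$ meet.
\end{proof}

\paragraph{Implementation.}
We use two classical static structures.

\begin{fact}\label{f:tree}
Given $N$ points in $\R^D$, one can build deterministically, in $O(N\log N)$ time, a binary tree of polylogarithmic depth with the points at its leaves and with the following property. For any query range, a search down from the root finds, in time $\tau(N)$, a set of subtrees whose leaves are exactly the points in the range. Here
\begin{enumerate}
\item[(a)] $\tau(N)=O(N^{1-1/D})$ if the ranges are boxes, possibly unbounded (kd-trees~\cite{Ben,LW});
\item[(b)] $\tau(N)=\tilde O(N^{1-1/D})$ if the ranges are intersections of $O(1)$ open or closed halfspaces (partition trees~\cite{Mat}).
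\end{enumerate}
\end{fact}

Part (b) is stated in~\cite{Mat} for simplices, and each such range splits into $O(1)$ simplices. A node of that tree has many children, but a search that enters the node inspects them all. So we may replace each node by a balanced binary tree. Coincident points can be merged first, and then hung below their common leaf in a balanced tree that no search enters.

\begin{lemma}\label{l:snap}
Suppose that every kill region is a union of $O(1)$ ranges of type (a), or every one is a union of $O(1)$ ranges of type (b). If the greedy algorithm is $\alpha$-approximate, then there is an $(\alpha,\tau)$-snapshot structure, with the corresponding $\tau$ of Fact~\ref{f:tree}.
\end{lemma}

\begin{proof}
Divide the updates into epochs. An epoch that starts with $n_0$ objects lasts $\lfloor\sqrt{n_0}\rfloor+1$ updates. During the epoch we build the tree on the records of the set frozen at its start, together with a dictionary from objects to leaves. Each node stores a smallest object with a record below it. The value of $n+1$ changes by only a constant factor within two epochs, so this costs $O(\sqrt n\log n)$ time per update.

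A snapshot consists of pointers to the last finished tree (initially empty), to the list of the $O(\sqrt n)$ updates that this tree does not reflect, and to the frozen current $S$.

To kill all records below a node, we flag the node. The entry of a flagged node is empty, and the entry of any other inner node is the smaller entry of its two children. The root then holds a smallest object with a live record in the tree. To kill the records in a range, we search for the range, flag the roots of the subtrees found, and recompute the entries of the visited nodes from the bottom up. This takes $O(\tau(n))$ time.

Given a snapshot, we first go through the objects named in the list. We kill their leaves, if any, and we put the records of those that belong to the frozen $S$ in a buffer. This takes $\tilde O(\sqrt n)$ time. The live records are now exactly those of the frozen $S$. Each greedy selection takes $O(1)$ range searches and two scans of the buffer. At the end we undo all our changes to the tree, at the same cost. Since $D\ge3$, every $\tilde O(\sqrt n)$ term is $O(\tau(n))$.
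\end{proof}

\paragraph{Boxes and their unions.}
The record of a union of $k$ boxes lists their $2dk$ coordinates. It meets a given union of $k$ boxes exactly when one of $k^2$ pairs of boxes intersects. Each pair defines a range of type (a), so we have an exact representation with $D=2dk$.

\paragraph{Disks and balls.}
The ball with center $p$ and radius $r$ has the record $(p,\,r,\,|p|^2-r^2)$, as in~\cite{GJS}. It meets the ball with center $p'$ and radius $r'$ exactly when
\[
(|p|^2-r^2)-2p\cdot p'-2rr'\le r'^2-|p'|^2 .
\]
This is a halfspace, so we have an exact representation with $D=d+2$.

\paragraph{Objects of constant description complexity.}
Such objects are defined by a fixed Boolean combination of polynomial inequalities with $O(1)$ real parameters. By quantifier elimination, ``$x$ meets $y$'' is a fixed Boolean combination of polynomial inequalities in the parameters of $x$ and $y$. Let the record of $y$ list all monomials in its parameters, up to the degree that occurs. For fixed $x$ the inequalities become linear, so we have an exact representation of type (b) with some constant $D$.

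\paragraph{Simplices and their unions.}
Here an exact representation of this kind would have too many coordinates. Instead we give each object several short records.

\begin{lemma}\label{l:simplex}
Fat unions of $k$ simplices have a representation of type (b) with $D=(d+1)(k+1)$ for which the greedy algorithm is $80^df$-approximate.
\end{lemma}

\begin{proof}
For a simplex $\sigma$, the outer facet normals of the Minkowski sum $\sigma+[-\rho,\rho]^d$ are the same for all $\rho>0$. For each of these $O(1)$ normals $u$, scaled so that $\|u\|_1=1$, take the smallest halfspace $\{z:u\cdot z\le b\}$ containing $\sigma$. Call this set of halfspaces $H(\sigma)$. A cube $p+[-\rho,\rho]^d$ misses $\sigma$ exactly when $p\notin\sigma+[-\rho,\rho]^d$. This means that $u\cdot p-\rho>b$ for some halfspace of $H(\sigma)$, that is, the cube misses that halfspace.

An object $y=\sigma_1\cup\dots\cup\sigma_k$ gets one record for each choice of halfspaces $h_i\in H(\sigma_i)$. The record lists the center and side of $Q(y)$, and the coefficients of $h_1,\dots,h_k$. Call $h_1\cup\dots\cup h_k$ the \emph{cover} of the record. Every cover of $y$ contains $y$, and by the previous paragraph,
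\begin{equation}\label{e:cover}
\text{a cube that meets every cover of $y$ also meets $y$.}
\end{equation}
The record lies in the kill region of $x$ if $Q(x)$ meets both $Q(y)$ and the cover. This holds whenever $x$ meets $y$, and it defines a union of $k$ ranges of type (b).

It remains to bound $\OPT$. Let $P$ be the set of corners of the cubes $Q(x)$, $x\in B$. Order $P$ farthest-first~\cite{Gon}: each point $p$ is chosen to maximize its distance $r(p)$ to the earlier points, and the first has $r(p)=\infty$. For every $t>0$, the points with $r(p)>t$ form a prefix of this order, and every point of $P$ is within distance $t$ of that prefix.

Let $y$ belong to an optimal solution. Consider the cubes $Q(x)$ of the selected objects $x$ that killed a live record of $y$. They meet $Q(y)$ and are no larger than it, so their union has diameter $\Delta$ with $0<\Delta\le3\size(y)$. Let $a,a'$ be corners of these cubes at distance $\Delta$. The cube $a+[-\Delta,\Delta]^d$ contains all these cubes, so it meets every cover of $y$. By~\eqref{e:cover}, it meets $y$.

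In the prefix for $t=\Delta/3$, take points $p,p'$ within distance $\Delta/3$ of $a,a'$, respectively. They are distinct, and by symmetry we may assume that $p$ comes later. Then $\Delta/3<r(p)\le5\Delta/3$. Hence $y$ is within distance $4r(p)$ of $p$, and $\size(y)\ge r(p)/5$. We charge $y$ to $p$. By Fact~\ref{f:pack}, each point is charged at most $40^df$ times. Since $|P|\le2^d|B|$, we get $\OPT\le80^df|B|$.
\end{proof}

\paragraph{Summary.}
Lemmas~\ref{l:greedy}, \ref{l:snap} and~\ref{l:simplex} give the following $(\alpha,\tau)$-snapshot structures for $d\ge2$.
\begin{itemize}
\item Unions of $k$ boxes: $\alpha=f$ and $\tau(n)=O(n^{1-\frac1{2dk}})$. For cubes, $k=1$ and $\alpha=2^d$; squares are the case $d=2$.
\item Balls: $\alpha=f$ and $\tau(n)=\tilde O(n^{1-\frac1{d+2}})$. For disks, $\alpha=5$.
\item Unions of $k\ge1$ simplices: $\alpha=80^df$ and $\tau(n)=\tilde O(n^{1-\frac1{(d+1)(k+1)}})$. This is within the claimed bound, because $k+1\le dk$.
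\item Any fat class of constant description complexity: $\alpha=f$ and $\tau(n)=\tilde O(n^{1-1/D})$ for some constant $D$.
\end{itemize}
The structure for intervals covers $d=1$. Applying Theorem~\ref{t:deam} to each of these structures proves Theorem~\ref{t:main}. \qed

\end{document}
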